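\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\len}{len}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem*{Maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem*{Not}{Notation}

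\title{Counting the cohomology algebras of finite $p$-groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite $p$-groups of rank at most $r$ have at most $p^{r^{4+o(1)}}$ mod $p$ cohomology algebras up to isomorphism. For $p>r$ the number is $p^{r^{3+o(1)}}$, and the exponent $3$ is sharp. The proof gives a criterion for two $p$-groups to have isomorphic cohomology algebras, which also proves the conjecture of Eick and Green that cohomology is eventually constant in every coclass family.
\end{abstract}

\maketitle

\section{Introduction}

The mod $p$ cohomology algebra of a finite $p$-group retains only part of the structure of the group. For example, all nonabelian dihedral $2$-groups have the same one. Given an infinite class of $p$-groups, one may therefore ask how many algebras occur, and which features of a group determine its algebra.

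We study both questions for groups of bounded rank. Let $\N(p,r)$ be the number of isomorphism types of graded algebras $H^*(G;\F_p)$, where $G$ runs over the finite $p$-groups of rank at most $r$.

\begin{Maintheorem}
Let $p$ be a prime, let $r\geq 1$ and put $\lambda=\log_2(2r)$. With absolute implied constants,
\begin{itemize}
\item[(a)] $\log_p\N(p,r)=O(r^4\lambda^4)$,
\item[(b)] $\log_p\N(p,r)=O(r^3\lambda^4)$ if $p>r$,
\item[(c)] $\log_p\N(p,r)\geq \frac{2}{27}r^3-O(r^2)$.
\end{itemize}
\end{Maintheorem}

Thus, for fixed $r$, the number of algebras grows polynomially in $p$, and the degree of growth is $r^3$ up to logarithmic factors. For $p\leq r$ we do not close the gap between the exponents $3$ and $4$.

Finiteness results of this kind began with Carlson's theorem on $2$-groups of fixed coclass \cite{Carlson}. Finiteness was proved for $d$-generated groups of class less than $p$ in \cite{DGG1}, and for $d$-generated groups of any fixed class by Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{GG}. The strongest previous result for $p$-groups is due to Symonds, who later extended it to profinite groups and fusion systems \cite{Sy2}.

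\begin{Thm}[{\cite[Theorems 1.1 and 1.2]{Sy}}]\label{thm:symonds}
The number $\N(p,r)$ is finite. Moreover, every finite $p$-group $G$ of rank at most $r$ satisfies
$\dim H^i(G;\F_p)\leq\binom{r(\lceil\log_2r\rceil+4)+i-1}{i}$.
\end{Thm}

No estimate for $\N(p,r)$ is stated in \cite{Sy}. The proof there counts all possible presentations up to a degree of the form $p^{O(r\lambda)}$, and the resulting bound is at least doubly exponential in $r$ and is not polynomial in $p$. In the setting of \cite{GG}, the Main Theorem gives the following.

\begin{Cor}\label{cor:class}
Let $c,d\geq2$. The $d$-generated finite $p$-groups of class at most $c$ have at most $p^{O(d^{4c}(c\log d)^4)}$ cohomology algebras, and at most $p^{O(d^{3c}(c\log d)^4)}$ if $p>2d^c$. They have at least $p^{d^4/16-O(d^3)}$.
\end{Cor}

As Symonds points out, neither his argument nor Carlson's shows that groups of similar structure have isomorphic cohomology. Eick and Green conjectured that this happens in the coclass families of Eick and Leedham-Green \cite{ELG}, and proved the analogous statement for Quillen categories \cite{EG1,EG2}. Related comparisons for quotients of uniserial space groups appear in \cite{DGG,Ga}. We prove their conjecture, with an explicit threshold (Theorem \ref{thm:family}).

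\begin{Thm}\label{thm:EG}
In every coclass family of finite $p$-groups, all but finitely many groups have isomorphic mod $p$ cohomology algebras.
\end{Thm}

In Section \ref{sec:covers} we write a $p$-group $G$ as a quotient of a $p$-adic analytic group with a uniform subgroup of controlled index. Reducing this presentation modulo $p^n$ gives a crossed module $X_n$. In Section \ref{sec:compare} we show that three of these crossed modules, with $n$ logarithmic in the rank, determine $H^*(G;\F_p)$ in all degrees. Section \ref{sec:count} contains the lemmas needed to count them, and Section \ref{sec:main} completes the proofs. From Theorem \ref{thm:symonds} we use only the bound on dimensions.

\begin{Not}
We write $k=\F_p$ and $H^*(G)=H^*(G;k)$. The rank of $G$ is the largest minimal number of generators of a subgroup. Put $q=p^s$, where $s=1$ for odd $p$ and $s=2$ for $p=2$. For an abelian group $A$, we denote by $A[n]$ the subgroup killed by $n$, and by $\len A$ the composition length. Subgroups and cohomology of pro-$p$ groups are taken in the topological sense. All implied constants are absolute.
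\end{Not}

\section{Uniform covers of $p$-groups of bounded rank}\label{sec:covers}

We recall some of Lazard's theory \cite{Lazard,DDMS}. Let $\mathfrak g$ be a Lie algebra over $\Z_p$ that is finitely generated as a module or is killed by a power of $p$. In the series
\[
q^{-1}\log(e^{qx}e^{qy})=x+y+\tfrac q2[x,y]+\cdots
\]
the coefficients in degrees at least $2$ lie in $p\Z_p$ and tend to zero. The series therefore defines a group $\Exp(\mathfrak g)$ on the set $\mathfrak g$. Powers in the group are multiples in $\mathfrak g$, and ideals and quotients give normal subgroups and quotients.

A pro-$p$ group $U$ is \emph{uniform} if it is finitely generated, torsion-free and satisfies $[U,U]\leq U^q$. Equivalently, $U=\Exp(\fu)$ with $\fu$ free of finite rank over $\Z_p$ \cite[Theorems 4.5 and 9.10]{DDMS}. In this case $H^*(U)$ is the exterior algebra on $H^1(U)$ \cite[Theorem 5.1.5]{SW}. The graded algebra of $k[[U]]$ with respect to the augmentation ideal is $\Sym(\fu/p\fu)$ \cite[Theorem 7.24]{DDMS}.

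An open normal subgroup $K$ of $U$ satisfies $[K,U]\leq K^q$ if and only if $K=\Exp(\fk)$ for an ideal $\fk$ of $\fu$. Indeed, either condition makes $K$ uniform, and $u\in U$ acts on the lattice $\fk$ by $\exp(q\operatorname{ad}u)$. This is the identity modulo $q$ exactly when $\operatorname{ad}u$ preserves $\fk$.

\begin{Defi}
A \emph{Lie presentation} of a finite $p$-group $G$ consists of a pro-$p$ group $\Pi$, open normal subgroups $K\leq U$ with $U$ uniform and $[K,U]\leq K^q$, and an isomorphism $\Pi/K\cong G$. Its \emph{Lie ring} is $L=\fu/\fk$.
\end{Defi}

Then $\Exp(L)$ is a normal subgroup of $G$, and the additive rank of $L$ is at most the rank of $G$. Replacing $\fu$ by $p^j\fu+\fk$ gives a Lie presentation with Lie ring $p^jL$. No bound is imposed on the dimension of $U$.

\begin{Lem}\label{lem:split}
A central extension of a uniform group $U$ by a finite group of exponent dividing $q$ splits over $U^q$.
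\end{Lem}

\begin{proof}
Restriction from $U$ to $U^p$ vanishes on $H^1$, hence on $H^2$. Apply this $s$ times to the layers of the kernel.
\end{proof}

Let $\ff_c$ be the free nilpotent Lie algebra over $\Z_p$ of class $c$ on $r$ generators, and put $\bF=\varprojlim_c\Exp(\ff_c)$.

\begin{Lem}\label{lem:free}
If a class in $H^2(\bF)$ lifts to $H^2(\bF;\Z/pq)$, then it is killed by the inclusion of coefficients $k\to\Z/pq$.
\end{Lem}

\begin{proof}
The assertion is that page $s+1$ of the Bockstein spectral sequence of $\bF$ vanishes in degree $2$. Let $x_i$ be a basis of $\ff_c$, with structure constants $c_{ij}^l$. In $\Exp(\ff_c)$, the commutator of $x_i$ and $x_j$ is $\prod_l x_l^{qc_{ij}^l}$ modulo $pq$-th powers. Hence, on $H^1$, the Bocksteins before the $s$-th vanish, and the $s$-th is, up to sign, the Chevalley--Eilenberg differential of $\ff_c/p\ff_c$ (compare \cite{BP}). Bocksteins are derivations and $H^1$ generates the cohomology, so the same holds in all degrees.

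Page $s+1$ is thus the Lie algebra cohomology of $\ff_c/p\ff_c$. A central extension of this Lie algebra has class at most $c+1$, so it splits after pullback to $\ff_{c+1}/p\ff_{c+1}$. Passing to the limit over $c$ proves the lemma.
\end{proof}

The next result supplies a Lie structure for every prime. For $p\geq5$, a related correspondence due to Weigel is mentioned in \cite[Section 5]{GG}.

\begin{Prop}\label{prop:cover}
Every finite $p$-group $G$ of rank at most $r$ has a Lie presentation such that $\Pi/U$ has a normal series with $O(\lambda)$ elementary abelian factors.
\end{Prop}

\begin{proof}
By \cite[2.11--2.13]{DDMS}, $G$ has a powerful characteristic subgroup $V$ such that $G/V$ has such a series. Put $V_j=V^{p^j}$. Then $[V_i,V_j]\leq V_{i+j}$, the factors $V_j/V_{j+1}$ are elementary abelian, and $V_{i+j}$ is the set of $p^i$-th powers of elements of $V_j$ \cite[1.16 and 2.7]{DDMS}. Let
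\[
a=\lceil\log_2r\rceil+2s+1,\qquad N=V_a,\qquad Z=\{x\in N\mid x^q=1\}.
\]

\emph{Step 1: $Z$ is central in $N$.} We adapt an argument from \cite[Theorem 4.1]{Sy}. Let $O_j=\{x\in N\mid x^q\in V_j\}$. We show by induction on $j\geq a$ that $O_j/V_j$ is central in $N/V_j$, the case $j=a$ being trivial.

If this holds for $j$, then $O_j/V_{j+1}$ has a $V$-invariant series with $s+1$ elementary abelian factors of rank at most $r$. The group $V_{\lceil\log_2r\rceil}$ acts trivially on each factor. An automorphism that is trivial on each factor has order dividing $p^s$. So $N$ centralises $O_j/V_{j+1}$, which contains $O_{j+1}/V_{j+1}$. Taking $j$ large proves the claim.

We also have, for $j\geq a$,
\begin{equation}\label{eq:roots}
x\in V_j\ \text{ and }\ x^q\in V_{j+s+1}\quad\Longrightarrow\quad x\in ZV_{j+1}.
\end{equation}
Indeed, if $x^q\in V_{l+s}$ with $l>j$, write $x^q=y^q$ with $y\in V_l$. As $y$ is central in $N$ modulo $V_{l+s+1}$, we get $(xy^{-1})^q\in V_{l+s+1}$, and we repeat.

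\emph{Step 2: $N/Z$ is a quotient of $\bF$.} We construct surjections $\varphi\colon\bF\to N/ZV_j$ for all $j\geq a+s+1$. For the first value of $j$ the target is abelian, so one exists. Given $\varphi$, put
\[
B=ZV_j/V_{j+s+1},\qquad \bar B=ZV_j/ZV_{j+1},\qquad B'=ZV_{j-s}/ZV_{j+1}.
\]
These are central sections of $N$. The obstruction $o\in H^2(\bF;\bar B)$ to lifting $\varphi$ to $N/ZV_{j+1}$ comes from $H^2(\bF;B)$.

By \eqref{eq:roots}, the map $B\to\bar B$ kills $B[q]$, so each of its coordinates $B\to k$ lifts to $\Z/pq$. Every element of $\bar B$ is a $q$-th power in $B'$, so the inclusion $\bar B\to B'$ factors through a sum of copies of $k\to\Z/pq$. By Lemma \ref{lem:free}, $o$ vanishes in $H^2(\bF;B')$. This means that the composite $\bF\to N/ZV_{j-s}$ lifts to $N/ZV_{j+1}$. The lift is surjective because $V_{j-s}$ lies in the Frattini subgroup of $N$.

\emph{Step 3: $N_2=N^{q^3}$ has a Lie presentation with $\Pi=U$.} By Step 2, some uniform group $U_0$ maps onto $N/Z$. By Lemma \ref{lem:split}, the restriction to $U_0^q$ lifts to $N$. The image of the lift equals $N^q$ modulo $Z$, so $U_1=U_0^{q^2}$ maps onto $N^{q^2}$.

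Let $K_1$ be the kernel of this last map, and let $M\leq U_1$ be the preimage of $Z$. Then
\[
[M,U_1]\leq K_1\cap U_1^q=M^q.
\]
So $M$ corresponds to an ideal. Hence $U_2=U_1^q$ and $K_2=M^q$ satisfy $[K_2,U_2]\leq K_2^q$ and $U_2/K_2\cong N_2$.

\emph{Step 4: passing to $G$.} Let $Q=G/N_2$ and use the standard embedding of $G$ in $N_2\wr Q$. Let $\Pi$ be the preimage of $G$ in $U_2\wr Q$, and put $K=\prod_QK_2$. The preimage $H$ of $N_2\leq G$ in $\Pi$ lies in $\prod_QU_2$. So it is torsion-free and $[K,H]\leq K^q$.

Thus $H/K^q$ is a central extension of $N_2$ by a group of exponent dividing $q$. By Lemma \ref{lem:split}, the surjection $U_2^q\to N_2^q$ lifts to $H/K^q$. Let $U$ be the preimage of $N_2^q$ in $H$. Then $U/K^q$ is the product of a powerful group and the central subgroup $K/K^q$. Hence $[U,U]\leq U^q$, and $U$ is uniform. Finally, $\Pi/U\cong G/N^{q^4}$ has a series of the required length.
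\end{proof}

\section{$p$-groups with isomorphic cohomology}\label{sec:compare}

We use the following standard facts \cite{MW,Noohi}. Crossed modules model pointed connected homotopy $2$-types. They are classified up to weak equivalence by the cokernel $\pi_1$, the kernel $\pi_2$ as a $\pi_1$-module, and the Postnikov invariant in $H^3(\pi_1;\pi_2)$. The pointed homotopy classes of maps $X\to Y$ with prescribed effect on $\pi_1$ and $\pi_2$, if there are any, form a torsor under $H^2(\pi_1X;\pi_2Y)$. Two finite towers of crossed modules are \emph{equivalent} if they are isomorphic in the homotopy category. They are then joined by a zigzag of levelwise weak equivalences.

A Lie presentation of $G$ gives a tower of crossed modules
\[
X_n=\bigl(K/K^{p^n}\longrightarrow\Pi/U^{p^n}\bigr),
\]
with
\[
\pi_1X_n=\Gamma_n:=G/\Exp(p^nL),\qquad \pi_2X_n=(\fk\cap p^n\fu)/p^n\fk\cong L[p^n].
\]
The map $X_{n+1}\to X_n$ induces multiplication by $p$ on $\pi_2$.

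\begin{Thm}\label{thm:compare}
Let $d,m,\ell$ be positive integers with $p^m>d$ and $p^\ell>3d$. Suppose that $G$ and $G'$ have Lie presentations whose Lie rings are direct sums of at most $d$ cyclic groups, each of order at least $p^m$. If the towers
\[
X_{m+2\ell}\to X_{m+\ell}\to X_m
\]
for $G$ and $G'$ are equivalent, then $H^*(G)\cong H^*(G')$ as graded algebras.
\end{Thm}

We first show that the tower approximates $G$ in a range of degrees exponential in $\ell$. We then reduce the whole cohomology algebra to a computation in degrees at most $3d$.

Let $\bG$ be the \v Cech nerve of $\Pi\to G$, that is, the simplicial group of tuples of elements of $\Pi$ with a common image in $G$. Let $\bN_n\trianglelefteq\bG$ be the \v Cech nerve of $U^{p^n}\to U^{p^n}/K^{p^n}$. In each simplicial degree $\bN_n$ is uniform, since it is $\Exp$ of a fibre power of $p^n\fu$ over $p^n\fu/p^n\fk$. We have $\bN_{n+\ell}=\bN_n^{p^\ell}$, and $\bH_n=\bG/\bN_n$ is the nerve of $X_n$.

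Put $\Lambda=k\bG$ and $\Lambda_n=k\bH_n$, using ordinary group algebras. The map $\Lambda\to kG$ is a quasi-isomorphism. We regard simplicial algebras as differential graded algebras and work in their derived categories.

\begin{Lem}\label{lem:approx}
Let $D_n$ be the homotopy fibre of $\Lambda_n\otimes^{\mathbb L}_\Lambda k\to k$. For all $n$ and $\ell$, the natural map $D_{n+\ell}\to D_n$ of $\Lambda_{n+\ell}$-modules factors through a $\Lambda_n$-module with homology in degrees at least $p^\ell$.
\end{Lem}

\begin{proof}
The module $\Lambda_n\otimes^{\mathbb L}_\Lambda k$ is the diagonal of the bisimplicial module $k[\bN_n\backslash\bG^{\bullet+1}]$, where $\bG$ acts diagonally on the left. We may replace it by the completion $B_n=k[[\bN_n\backslash\bG^{\bullet+1}]]$. Indeed, for each $i$ we have $\bN_n\backslash\bG^{i+1}\cong\bH_n\times\bG^i$, and $\bG\to G$ is a continuous simplicial homotopy equivalence.

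Let $J_n$ be the augmentation ideal of $k[[\bN_n^{\bullet+1}]]$, acting on the right, and put $\Fil^wB_n=B_nJ_n^w$. These are bisimplicial $\Lambda_n$-submodules. The quotient $B_n/\Fil^1B_n=k[\bH_n^{\bullet+1}]$ resolves $k$, so $\Fil^1B_n$ represents $D_n$. Since $g^{p^\ell}-1=(g-1)^{p^\ell}$, the map $B_{n+\ell}\to B_n$ sends $\Fil^1$ into $\Fil^{p^\ell}$.

It remains to show that $\Fil^wB_n$ has homology in degrees at least $w$. It suffices to check this in each fixed \v Cech degree, where we write $\bN\leq\bG$ for the two groups. A transversal gives a retraction $\bG\to\bN$ of left $\bN$-sets which is a translation on each coset. This retraction and the usual prism homotopy preserve the filtration, so we may assume that $\bG=\bN$.

We then have the completed bar complex of $k[[\bN]]$ with its tensor product filtration. The associated graded complex is the bar complex of a polynomial algebra, whose weight $j$ part has homology only in degree $j$. The filtration is complete with finite-dimensional graded pieces in each degree, so the claim follows.
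\end{proof}

Now assume the hypotheses of Theorem \ref{thm:compare}. Then $A=\pi_2X_m$ is free over $\Z/p^m$, of some rank $e\leq d$. Put $V=A/pA$. The nerve $\bH_m$ contains the standard simplicial abelian group $BA$ as a normal subgroup, with quotient weakly equivalent to $\Gamma_m$. Let $I$ be the augmentation ideal of $k[BA]$, and define
\[
R=\Lambda_m/I^{d+1}\Lambda_m.
\]
This augmented algebra is defined in the same way for any crossed module with kernel $A$.

\begin{Lem}\label{lem:R}
Weak equivalences of crossed modules induce quasi-isomorphisms on $R$. Both $R$ and $R\otimes^{\mathbb L}_\Lambda k$ have homology only in degrees $0,\dots,d$.
\end{Lem}

\begin{proof}
For $w\leq d<p^m$ we have $I^w/I^{w+1}=\Sym^w(BV)$. Its homology is $\bigwedge^wV$, in degree $w$ \cite[I.4.3.2]{Illusie}. The graded pieces of $R$ are $(I^w/I^{w+1})\otimes k[\bH_m/BA]$, which proves the assertions about $R$.

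Let $N=\Exp(p^mL)$ and $\tilde N=U^{p^m}/K^{p^m}$, a central extension of $N$ by $A$. We have
\[
R\otimes^{\mathbb L}_\Lambda k=k[Y]/I^{d+1}k[Y],\qquad Y=\bN_m\backslash E\bG,
\]
where $E\bG$ is the diagonal of $\bG^{\bullet+1}$. The principal bundle $Y\to BA\backslash Y$ is a model for $B\tilde N\to BN$. Filter by the skeleta of the base and dualise. This gives a spectral sequence converging to the dual of $H_*(R\otimes^{\mathbb L}_\Lambda k)$, with a map to the Lyndon--Hochschild--Serre spectral sequence of $\tilde N\to N$.

Let $v_1,\dots,v_e$ be a basis of $H^1(A)$. A product of $w\leq d$ distinct $v_i$ is represented by a polynomial cochain of degree $w$, which vanishes on $I^{d+1}$. By counting dimensions, these products form a basis of the cohomology of the dual of $k[BA]/I^{d+1}$. Thus our $E_2$-page embeds in $H^*(N)\otimes H^*(A)$ as the Koszul complex
\[
H^*(N)\otimes\textstyle\bigwedge(v_1,\dots,v_e),\qquad d_2v_i=x_i,
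\]
where $x_i\in H^2(N)$ is the image of the extension class under $v_i$.

Identify $\tilde N$ with $L$ equipped with the bracket $p^m[\ ,\ ]$, so that $\tilde N\to N$ is multiplication by $p^m$. The elements of order dividing $p$ in $N$ form a central subgroup $\Omega$, whose rank $e'$ is the number of generators of $N$. The preimage of $\Omega$ is $L[p^{m+1}]$, on which the group law is addition, and
\[
L[p^{m+1}]\cong(\Z/p^{m+1})^{e'}\oplus(\Z/p^m)^{e-e'}.
\]
For a suitable choice of the $v_i$, the classes $x_1,\dots,x_{e'}$ therefore restrict to a basis of $\beta H^1(\Omega)$, where $\beta$ is the Bockstein.

We now use a theorem of Weigel and Minh--Symonds \cite{Weigel,MS}, in the form given in \cite[3.3 and 3.4]{Sy}: if $N$ is powerful and $\beta H^1(\Omega)$ lies in the image of restriction for a maximal elementary abelian subgroup $\Omega$, then $H^*(N)$ is isomorphic to the cohomology algebra of an abelian $p$-group with the same number of generators as $N$. So $H^*(N)$ is Cohen--Macaulay with Hilbert series $(1-t)^{-e'}$.

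By Quillen's detection theorem, $x_1,\dots,x_{e'}$ is a system of parameters. It is therefore a regular sequence, and the quotient has Hilbert series $(1+t)^{e'}$. The Koszul complex thus has no cohomology above total degree $e'+(e-e')\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
All tensor products in this proof are derived. Consider the $R$-bimodule $C=R\otimes_\Lambda R$ and its comultiplication
\[
\Delta\colon C\to R\otimes_\Lambda R\otimes_\Lambda R=C\otimes_RC,\qquad a\otimes b\mapsto a\otimes1\otimes b.
\]
By adjunction,
\[
H^i(G)=\Hom_\Lambda(k,k[i])=\Hom_R(C\otimes_Rk,k[i]),
\]
and the Yoneda product of $\alpha$ and $\alpha'$ is $\alpha\circ(1\otimes\alpha')\circ(\Delta\otimes1)$, with the appropriate shifts. Hence $H^*(G)$ is determined by the augmented algebra $R$ and the pair $(C,\Delta)$ in the derived category of bimodules.

As $kG$ is local, Lemma \ref{lem:R} shows that the right $\Lambda$-module $R$ is represented by a complex of free $kG$-modules in degrees $0,\dots,d$. So $C$ and $C\otimes_RC$ have homology in degrees $0,\dots,3d$.

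Call a map of bimodules \emph{negligible} if it factors through a bimodule with homology in degrees at least $p^\ell$, and write $\equiv$ for equality modulo such maps. Negligible maps form an ideal, stable under tensoring with bimodules concentrated in nonnegative degrees. Since $p^\ell>3d$, a negligible map into $C$ or $C\otimes_RC$ is zero.

For $n\geq m$ put $C_n=R\otimes_{\Lambda_n}R$. Give $R\otimes R$ the right $\bH_n$-action $(a\otimes b)g=ag\otimes g^{-1}b$. Then $C_n=(R\otimes R)\otimes_{\Lambda_n}k$ and $C=(R\otimes R)\otimes_\Lambda k$, so there are compatible triangles
\[
F_n\to C\to C_n\to F_n[1],\qquad F_n=(R\otimes R)\otimes_{\Lambda_n}D_n.
\]
By Lemma \ref{lem:approx}, the maps $F_{n+\ell}\to F_n$ are negligible. In particular $F_{m+\ell}\to C$ is zero, so $\iota\colon C\to C_{m+\ell}$ has a retraction $\rho$.

Let $t\colon C_{m+2\ell}\to C_{m+\ell}$ be the natural map. The map $1-\iota\rho$ factors through $C_{m+\ell}\to F_{m+\ell}[1]$, whose composite with $t$ factors through $F_{m+2\ell}[1]\to F_{m+\ell}[1]$. Therefore
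\begin{equation}\label{eq:retract}
\iota\rho t\equiv t.
\end{equation}

Make the same constructions for $G'$, denoted by primes. By the hypothesis and Lemma \ref{lem:R}, we may identify $R$, the map $t$, and the comultiplication $\Delta_1$ of $C_{m+\ell}$ with their counterparts for $G'$. Put
\[
f=\rho'\iota\colon C\to C',\qquad f'=\rho\iota'\colon C'\to C.
\]
Both $\iota$ and $\iota'$ factor through $t$, so \eqref{eq:retract} gives $\iota'f\equiv\iota$ and $\iota f'\equiv\iota'$. Thus $f'f=\rho\iota'f\equiv\rho\iota=1$, and hence $f'f=1$. Similarly $ff'=1$. Finally,
\[
(\iota'\otimes\iota')(f\otimes f)\Delta\equiv(\iota\otimes\iota)\Delta=\Delta_1\iota\equiv\Delta_1\iota'f=(\iota'\otimes\iota')\Delta'f.
\]
Composing with $\rho'\otimes\rho'$ gives $(f\otimes f)\Delta=\Delta'f$. So $(C,\Delta)\cong(C',\Delta')$, as required.
\end{proof}

\section{Counting arguments}\label{sec:count}

The group $H^3(\pi_1X_n;\pi_2X_n)$ can have length of order $r^4$. For part (b) of the Main Theorem we must show that few of its elements occur as Postnikov invariants. We begin with the part coming from the Lie ring. The first lemma is an elementary estimate in the spirit of Oesterl\'e's bound \cite{Oe}.

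\begin{Lem}\label{lem:residues}
Let $f_1,\dots,f_u$ be Laurent polynomials over $\Q_p$ in $n\geq1$ variables, involving only monomials $z^\alpha$ with $\sum|\alpha_i|\leq3$, and let $M\geq1$. At the points of $\Q_p^n$ where all $f_i$ are defined and integral, the vector $(f_1,\dots,f_u)$ takes at most $p^{O(nM)}$ values modulo $p^M$.
\end{Lem}

\begin{proof}
Choose points $y_1,\dots,y_t$ giving distinct residue vectors. In any nonempty set of at most $t$ distinct vectors, some member is distinguished from all the others by at most $\log_2t$ coordinates: repeatedly choose a nonconstant coordinate and keep the vectors with its least frequent value. We may thus order the points so that each $y_j$ is distinguished from all later ones by at most $\log_2t$ coordinates.

Modulo $p$, the integer-valued polynomial $\binom{x-a-1}{p^M-1}$ is the indicator function of $x\equiv a\pmod{p^M}$. Taking products, we obtain polynomials $P_j$ in the $f_i$, of degree at most $D=p^M\log_2t$, such that $(P_j(y_l))$ is integral and unitriangular modulo $p$. The $P_j$ are therefore linearly independent Laurent polynomials. Counting monomials gives
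\[
t\leq\binom{2n+\lfloor3D\rfloor}{2n}\leq\Bigl(3\Bigl(1+\frac{3D}{2n}\Bigr)\Bigr)^{2n}.
\]
For $\tau=(\log_2t)/2n$ this reads $2^\tau\leq3(1+3p^M\tau)$. Hence $\tau=O(M\log p)$.
\end{proof}

\begin{Lem}\label{lem:lie}
For Lie presentations whose Lie ring has additive rank at most $r$, the crossed modules $K/K^{p^M}\to U/U^{p^M}$ fall into at most $p^{O(r^3M)}$ weak equivalence classes.
\end{Lem}

\begin{proof}
Write $L=T/T'$, where $T$ has a $\Z_p$-basis $e_1,\dots,e_d$ with $d\leq r$, and $T'$ has basis $z_1e_1,\dots,z_de_d$. Lift the bracket to an alternating bilinear map $b\colon T\times T\to T$. Then $b(T,T')\subseteq T'$, and the Jacobiator
\[
J(x,y,w)=b(x,b(y,w))+b(y,b(w,x))+b(w,b(x,y))
\]
takes values in $T'$. Let $\mathcal D$ be the list consisting of the $z_i$ and the coefficients, in the given bases, of
\[
b\colon T\times T\to T,\qquad b\colon T\times T'\to T',\qquad J\colon T^3\to T'.
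\]
These are integral values of Laurent polynomials, as in Lemma \ref{lem:residues}, in the $z_i$ and the coefficients of the first map. So $\mathcal D$ takes at most $p^{O(r^3M)}$ values modulo $p^M$. We show that this residue determines the crossed module up to weak equivalence.

Let $\ff$ be the free Lie algebra over $\Z_p$ on the $e_i$, with a fixed Hall basis. Let $\varepsilon\colon\ff\to T$ be the linear map that evaluates Hall monomials using $b$. The kernel of $\ff\to L$ is $\fr=\varepsilon^{-1}(T')$. It has a basis consisting of the $z_ie_i$ and the elements $w-\varepsilon(w)$, for Hall monomials $w$ of degree at least $2$.

In these bases, the inclusion $\fr\to\ff$ and the action of each $e_i$ on $\fr$ have entries that are fixed integer polynomials in $\mathcal D$. The only entries for which this is not immediate are the $T'$-coordinates of
\[
\varepsilon([e_i,w])-b(e_i,\varepsilon(w)).
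\]
This is the difference of the evaluations of two bracket expressions that agree in the free Lie ring. It is therefore a fixed integer combination of terms obtained from a value of $J$ by repeated application of $b\colon T\times T'\to T'$, as required.

Thus $\mathcal D$ modulo $p^M$ determines the crossed module of Lie rings $\fr/p^M\fr\to\ff/p^M\ff$. A lift $\ff\to\fu$ of $\ff\to L$ maps it to $\fk/p^M\fk\to\fu/p^M\fu$, inducing the identity on the kernel $L[p^M]$ and on the cokernel $L/p^ML$. Now apply $\Exp$ to the nerves.
\end{proof}

To pass from $\Exp(L)$ to $G$, we need a better annihilator than the index.

\begin{Lem}\label{lem:exponent}
Let $E$ be an elementary abelian $p$-group and let $B$ be a $\Z_pE$-module of length at most $n$, where $n\geq1$. Then $p^u$ kills $H^i(E;B)$ for all $i\geq1$, for some $u=O(\log2n)$.
\end{Lem}

\begin{proof}
For a submodule $W$ put $\Phi(W)=\max_{g\in E}\len(g-1)W$. Let $W_1=p^5W$, choose $g$ attaining $\Phi(W_1)$, and put
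\[
X=(g-1)W_1,\qquad\nu=1+g+\dots+g^{p-1}.
\]
We claim that $\Phi(\nu W_1)\leq\frac34\Phi(W)$.

The lengths of the successive layers $p^i(g-1)W/p^{i+1}(g-1)W$ are nonincreasing, so $x:=\len X/pX\leq\Phi(W)/6$. Fix $h\in E$ and let $Y=(h-1)\nu W_1=(gh-1)\nu W_1$. Since $\nu X=0$, we have
\[
(h-1)X+(gh-1)X\supseteq(g-1)X\supseteq pX.
\]
So $\len(h'-1)X\geq(\len X-x)/2$ for some $h'\in\{h,gh\}$. The module $Y\cap X$ is fixed by $g$ and killed by $\nu$. It is therefore killed by $p$ and has length at most $x$. By the choice of $g$,
\[
\len X\geq\len(h'-1)W_1\geq\len Y+\tfrac12(\len X-x)-x.
\]
Hence $\len Y\leq\frac12\len X+\frac32x\leq\frac34\Phi(W)$, which proves the claim.

After $t=O(\log2n)$ iterations we obtain $z\in\Z_pE$ of augmentation $p^{6t}$ with $zB\subseteq B^E$. On $H^i(E;B)$, the element $z$ acts as $p^{6t}$, and this action factors through $H^i(E;B^E)$. The latter group is killed by $p$, by the K\"unneth and universal coefficient theorems.
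\end{proof}

\section{Proof of the main results and further work}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:symonds} and induction on a composition series, there are numbers $h_i=O((r\lambda)^i)$, for $i\leq3$, such that
\[
|H^i(\Gamma;B)|\leq|B|^{h_i}
\]
for every finite $p$-group $\Gamma$ of rank at most $r$ and every $\Gamma$-module $B$ of $p$-power order. We use the following elementary counts, for $u,n\geq1$.
\begin{itemize}
\item There are at most $(u+1)p^{uh_2}$ such groups $\Gamma$ of order at most $p^u$, since they are built by central extensions with kernel $k$.
\item Each $\Gamma$ has at most $|\Gamma|^r$ subgroups, and at most $|\Gamma'|^r$ homomorphisms to a finite group $\Gamma'$.
\item Each $\Gamma$ has at most $p^{O(r^3n)}$ modules of additive rank at most $r$ killed by $p^n$.
\end{itemize}
Let $G$ have rank at most $r$, and take the Lie presentation of Proposition \ref{prop:cover}.

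(a) Put $m=\ell=\lceil\log_p(3r+1)\rceil=O(\lambda)$, and write $L\cong\bigoplus_i\Z/p^{a_i}$. One of the $r+1$ open intervals $(j,j+m)$, for $j=0,m,\dots,rm$, contains no $a_i$. Replacing $L$ by $p^jL$, we obtain a presentation to which Theorem \ref{thm:compare} applies with $d=r$.

For $n\leq3m$ we now have $|\pi_1X_n|\leq p^{O(r^2\lambda)}$ and $|\pi_2X_n|\leq p^{O(r\lambda)}$. There are thus at most $p^{O(r^4\lambda^3)}$ possibilities for $\pi_1$, then $p^{O(r^3\lambda)}$ for $\pi_2$, and $p^{O(r^4\lambda^4)}$ for the Postnikov invariant. Each of the two maps in the tower has at most $p^{O(r^3\lambda^3)}$ possible homotopy classes. Theorem \ref{thm:compare} gives (a).

(b) If $p>r$, Theorem \ref{thm:compare} applies to the original presentation with $d=r$, $m=1$ and $\ell=3$. The maps are counted as before. So it suffices to show that, for each $n\leq7$, there are at most $p^{O(r^3\lambda^4)}$ possibilities for $X_n$.

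Let $\sigma=\lceil c_0\lambda^2\rceil$, where $c_0$ is an absolute constant to be chosen, and put $M=n+\sigma$. We first fix the group $\Gamma=\Gamma_M$, its subgroups
\[
S=\Exp(L/p^ML),\qquad S_n=\Exp(p^nL/p^ML),
\]
and the module $A=L[p^M]$. Since $|\Gamma|\leq p^{O(r\lambda^2)}$, there are at most $p^{O(r^3\lambda^4)}$ choices. They determine $\Gamma_n=\Gamma/S_n$, the module $A_n=A[p^n]$, and the map $\theta\colon A\to A_n$ given by multiplication by $p^\sigma$.

Let $\kappa\in H^3(\Gamma;A)$ be the Postnikov invariant of $X_M$. Its restriction to $S$ is the invariant of the crossed module in Lemma \ref{lem:lie}. Allowing for the automorphisms of $S$ and $A$, this restriction takes at most $p^{O(r^3M)}$ values.

Let $\mathcal K$ be the kernel of $H^3(\Gamma;A)\to H^3(S;A)$. A normal series from $\Gamma$ to $S$ has $O(\lambda)$ steps $\Gamma'\trianglerighteq\Gamma''$ with elementary abelian quotient. At each step, the kernel of restriction is filtered by subquotients of
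\[
H^i\bigl(\Gamma'/\Gamma'';H^{3-i}(\Gamma'';A)\bigr),\qquad i=1,2,3.
\]
The coefficient modules have length $O(r^3\lambda^2M)$. By Lemma \ref{lem:exponent}, $\mathcal K$ is killed by $p^{O(\lambda\log(2rM))}$, and hence by $p^\sigma$ if $c_0$ is large enough.

It follows that the image of $\mathcal K$ in $H^3(\Gamma;p^\sigma A)$ dies in $H^3(\Gamma;A)$. This image therefore comes from $H^2(\Gamma;A/p^\sigma A)$, and
\[
|\theta_*\mathcal K|\leq p^{r\sigma h_2}=p^{O(r^3\lambda^4)}.
\]
So $\theta_*\kappa\in H^3(\Gamma;A_n)$ takes at most $p^{O(r^3\lambda^4)}$ values.

Finally, $\theta_*\kappa$ is the inflation of the Postnikov invariant of $X_n$. By the Lyndon--Hochschild--Serre spectral sequence, the kernel of inflation has order at most
\[
|H^1(\Gamma_n;H^1(S_n;A_n))|\cdot|H^2(S_n;A_n)|\leq|A_n|^{h_1^2+h_2}=p^{O(r^3\lambda^2)}.
\]
This proves (b).

(c) We follow Higman's count of groups of class two \cite{Higman}. Let $V=k^a$, and let $W$ be a $b$-dimensional subspace of the span of the products of degree one classes in $H^2(V)$. It defines a central extension $G_W$ of $V$ by $k^b$, of rank at most $a+b$. By the five-term exact sequence, $H^1(G_W)=H^1(V)$ and the kernel of $H^2(V)\to H^2(G_W)$ is $W$.

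The algebra $H^*(G_W)$ thus determines $W$ up to the action of $\mathrm{GL}(V)$. For $b\leq\binom a2$, we obtain at least
\begin{equation}\label{eq:lower}
p^{\,b\left(\binom a2-b\right)-a^2}
\end{equation}
algebras. For large $r$, take $a=\lfloor2r/3\rfloor$ and $b=r-a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The groups in question have rank at most $d+d^2+\dots+d^c\leq2d^c$, which gives the upper bounds. For the lower bound, take $a=d$ and $b=\lfloor\frac12\binom d2\rfloor$ in \eqref{eq:lower}.
\end{proof}

By \cite[Section 3]{EG2}, all but finitely many groups in a coclass family form a sequence $(G_j)$ of the following kind. Theorem \ref{thm:EG} is therefore a special case of the next result, which makes no assumption on coclass.

\begin{Thm}\label{thm:family}
Let $P$ be a finite $p$-group and let $T$ be a $\Z_pP$-lattice of rank $d\geq1$. Let $\alpha$ and $\eta$ be normalised $2$-cochains on $P$ with values in $T$, such that $\alpha$ is a cocycle and $\eta$ is a cocycle modulo $p^\omega$. For $j\geq\omega$, let $G_j$ be the extension of $P$ by $T/p^jT$ with cocycle $\alpha+p^{j-\omega}\eta$. Then the algebras $H^*(G_j)$ are isomorphic for all
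\[
j\geq\omega+3\lceil\log_p(3d+1)\rceil.
\]
\end{Thm}

\begin{proof}
Let $F$ be the free pro-$p$ group on symbols $[g]$, for $1\neq g\in P$, and put $[1]=1$. Let $F_0$ be the kernel of $F\to P$. The lattice $W=F_0/[F_0,F_0]$ has as a basis the elements $[g][h][gh]^{-1}$ with $g,h\neq1$. So normalised $2$-cochains are linear maps on $W$, and the cocycles are the $P$-equivariant ones. Put
\[
\Pi=T\rtimes F/[F_0,F_0],\qquad U=T\oplus W.
\]
Then $G_j=\Pi/K_j$, where $K_j$ is the image of the injection
\[
\partial_j\colon T\oplus W\to U,\qquad(t,w)\mapsto\bigl(p^jt-\alpha(w)-p^{j-\omega}\eta(w),\,w\bigr).
\]
As $U$ is abelian, this is a Lie presentation, with Lie ring $T/p^jT$. The conjugation action on $K_j$, transported by $\partial_j$, is
\[
g(t,w)=\bigl(gt+p^{-\omega}(\eta(gw)-g\eta(w)),\,gw\bigr),
\]
which is independent of $j$. For $j\geq\omega+n$, the map $\partial_j$ modulo $p^nU$ is also independent of $j$, and hence so is the tower up to $X_n$. Apply Theorem \ref{thm:compare} with $m=\ell=\lceil\log_p(3d+1)\rceil$.
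\end{proof}

\begin{Rmk}
For larger $j$, the isomorphisms can be chosen to respect Steenrod operations. Applying $k\otimes^{\mathbb L}_{\Lambda_n}-$ to Lemma \ref{lem:approx} shows that, in degrees below $p^\ell$, the map $H^*(X_\ell)\to H^*(G_j)$ is surjective and has the same kernel as $H^*(X_\ell)\to H^*(X_{2\ell})$. In this range, $H^*(G_j)$ and its Steenrod operations are thus independent of $j\geq\omega+2\ell$. By Theorem \ref{thm:family}, we can choose $\ell$ so that, for all large $j$, the range contains the generators, the relations, and the values of all operations on the generators. The Cartan formula completes the argument.
\end{Rmk}

The count in part (b) works for every prime and for $n=O(\lambda)$. The restriction $p>r$ enters only through the hypothesis on cyclic summands in Theorem \ref{thm:compare}. For small primes, meeting that hypothesis may force us to replace $L$ by $p^jL$ with $j$ of order at least $r$, and this accounts for the extra factor in part (a). We have not been able to remove the hypothesis, but we expect the smaller exponent to be the correct one.

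\begin{Conj}
Uniformly in $p$, we have $\log_p\N(p,r)=r^{3+o(1)}$ as $r\to\infty$.
\end{Conj}

\end{document}
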